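\documentclass[11pt]{article}
\usepackage[top=27mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZI}{\mathbb Z[\sqrt{-1}]}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The order of magnitude of cancellative hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_t(n,r)$ be the largest number of edges in an $n$-vertex $r$-uniform hypergraph in which the symmetric difference of two edges is never covered by $t$ further edges. Put $m=\lfloor t/2\rfloor+1$. We prove that
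$C_t(n,r)=\Theta(n^{\lceil r/m\rceil})$
for all fixed $t,r\ge2$ with $r\not\equiv1\pmod m$. For $t\ge3$, the order of magnitude was previously known only when $t$ is even and $m$ divides $r$. For odd $t$ the congruence condition is also necessary: if $r\equiv1\pmod m$, then $C_t(n,r)=o(n^{\lceil r/m\rceil})$.

The lower bound comes from a geometric construction that avoids the factor $n^{o(1)}$ lost by Behrend-type arguments. It uses a linear code with one spare dimension on several levels, and the spare dimension of each level records the carries of the next.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a hypergraph all of whose edges have size $r$. Many Tur\'an problems for $r$-graphs have an upper bound $O(n^k)$ that comes from counting $k$-sets. A random construction meets such a bound if a random $r$-graph with $n^k$ edges contains only $O(n^k)$ forbidden configurations. When it contains polynomially more, the usual replacement is Behrend's construction \cite{Beh}, which gives $n^{k-o(1)}$ edges at best.

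Sometimes this loss is unavoidable, as in the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RS} and its extensions \cite{EFR,AS}. In other cases, such as the $(7,4)$-problem of Brown, Erd\H os and S\'os \cite{BES}, it has long been conjectured to be unavoidable. We show that for cancellative hypergraphs there is no loss at all outside a single residue class of uniformities.

An $r$-graph is \emph{$t$-cancellative} if it has no $t+2$ distinct edges $A_1,\ldots,A_t,B,C$ with
\[
A_1\cup\cdots\cup A_t\cup B=A_1\cup\cdots\cup A_t\cup C,
\]
or equivalently with $B\Delta C\subseteq A_1\cup\cdots\cup A_t$. We write $C_t(n,r)$ for the largest size of a $t$-cancellative $r$-graph on $n$ vertices. Throughout the paper,
\[
m=\lfloor t/2\rfloor+1.
\]

\subsection{Cancellative $r$-graphs}

The case $t=1$ goes back to Erd\H os and Katona, and complete $r$-partite $r$-graphs show that $C_1(n,r)=\Theta(n^r)$. F\"uredi \cite{Fur} proved that $C_2(n,2k)=\Theta(n^k)$. For $t,r\ge3$, Shangguan and Tamo \cite{ST} obtained
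\begin{equation}\label{eq:ST}
\Omega\Bigl(n^{\lfloor\frac{2r}{t+2}\rfloor+\frac{2r\bmod(t+2)}{t+1}}\Bigr)=C_t(n,r)=O\bigl(n^{\lceil r/m\rceil}\bigr).
\end{equation}
The upper bound holds for all $t,r\ge2$; see also \cite[Theorem 1.3]{LSZ}. The two sides of \eqref{eq:ST} agree when $t$ is even and $m\mid r$, and in this case Liu, Shangguan and Zhang \cite{LSZ} recently found the leading constant. Otherwise the exponents differ. For odd $t$ their difference grows linearly with $r$, and Shangguan and Tamo suggested that the upper bound could be lowered to $O(n^{\lceil 2r/(t+2)\rceil})$.

Our main result is that the upper bound in \eqref{eq:ST} gives the true order of magnitude.

\begin{theorem}\label{thm:main}
Let $t,r\ge2$ be fixed, and suppose that $r\not\equiv1\pmod m$. Then
\[
C_t(n,r)=\Theta\bigl(n^{\lceil r/m\rceil}\bigr).
\]
\end{theorem}

For example, $C_3(n,4)$ and $C_4(n,5)$ are both $\Theta(n^2)$, whereas the lower exponents in \eqref{eq:ST} are $7/4$ and $9/5$. Also $C_3(n,10)=\Theta(n^5)$, so the suggested bound $O(n^{\lceil 2r/(t+2)\rceil})$ fails. Since $t$-cancellative hypergraphs are the locally $(t+2,t+1)$-thin ones, Theorem \ref{thm:main} also closes the gap between the general bounds of \cite{LSZ} for these parameters.

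\subsection{The remaining residue class}

When $t$ is odd, the hypothesis of Theorem \ref{thm:main} cannot be weakened. This is a short consequence of the $(6,3)$-theorem.

\begin{theorem}\label{thm:little-o}
Let $t\ge3$ be odd, and let $r\ge2$ satisfy $r\equiv1\pmod m$. Then $C_t(n,r)=o(n^{\lceil r/m\rceil})$.
\end{theorem}

Together, the two theorems give the following characterization.

\begin{corollary}
For odd $t\ge3$ and $r\ge2$, we have $C_t(n,r)=\Theta(n^{\lceil r/m\rceil})$ if and only if $r\not\equiv1\pmod m$. In particular, $C_3(n,2k)=\Theta(n^k)$ and $C_3(n,2k-1)=o(n^k)$ for every $k\ge2$.
\end{corollary}

We do not determine the order of $C_t(n,r)$ when $r\equiv1\pmod m$. For $t=2$, this class is the subject of F\"uredi's conjecture that $C_2(n,2k+1)=o(n^{k+1})$, whose case $k=1$ is equivalent to the $(7,4)$-conjecture \cite{Fur}. Theorem \ref{thm:main} leaves that conjecture open, but it shows that the analogous statement is false in every other residue class.

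\paragraph{Proof ideas and relation to earlier work.}
Let $k=\lceil r/m\rceil$. An edge will be a list of matrices, called its levels. The columns of each matrix are codewords of a fixed linear code modulo a fixed prime, and a vertex is a block of rows. Suppose that $B\Delta C$ is covered by $t$ edges, and consider one level. If $B-C$ satisfies the checks of the code over $\CC$, and not just modulo the prime, then a Gram matrix computation shows that $B$ and $C$ are close (Lemma \ref{lem:stability}). This needs only that all Gram matrices be near their expectation, which costs almost nothing.

The expensive step is to make $B$ and $C$ have the same carries, and to separate close pairs. Both are achieved by a colouring, but keeping a single colour class would lose a power of $n$. Instead, we give the code one dimension more than any $k$ vertices can determine, and use this dimension on each level to prescribe the colour on the next level. The levels double in length, so only the first colour, which has bounded size, has to be paid for. An induction on the levels then gives $B=C$.

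The main difficulty is to show that the Gram matrix computation survives the spare dimension (Lemmas \ref{lem:numerical} and \ref{lem:rigid}). It does so for all configurations except one cyclic type, a block version of the wicket of Gy\'arf\'as and S\'ark\"ozy \cite{GS}. Configurations of that type are few enough to be deleted.

\paragraph{Related work.}
Linear codes were used for cancellative hypergraphs by F\"uredi \cite{Fur}, and the use of quadratic invariants goes back to Behrend \cite{Beh}. Alon, Moitra and Sudakov \cite{AMS} used typical distances, together with a partition into well-separated classes, to decompose nearly complete graphs into large induced matchings. Both devices reappear here. Kong, Shangguan and Wang \cite{KSW} also let each coordinate constrain the next and examine the first coordinate at which edges differ, obtaining $n^{2-o(1)}$ edges for the $(9,6)$-problem. The direct sum argument in Lemma \ref{lem:spanning} is standard in the theory of general quiver representations \cite{Sch}, and property (G3) below is a subspace design property in the sense of \cite{GK}.

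\paragraph{Organisation.}
Section \ref{sec:prelim} describes the forbidden configurations and proves a lemma about their dimensions. Section \ref{sec:code} constructs the code. Theorems \ref{thm:main} and \ref{thm:little-o} are proved in Section \ref{sec:canc}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$. For a complex matrix $Y$, its conjugate transpose is $Y^*$ and its Frobenius norm is $\|Y\|$. A vector \emph{dominates} another if it is at least as large in every coordinate. All convex combinations have rational coefficients.

Theorem \ref{thm:main} will be reduced to one family of parameters. Until the proof of that theorem in Section \ref{sec:lower}, we fix integers $m,k\ge2$ and put
\begin{equation}\label{eq:parameters}
b=k-1,\qquad t=2m-1,\qquad r=mb+2.
\end{equation}

Our hypergraph will be $r$-partite, and two of its edges will share at most $b$ vertices. The next definition records how $B\Delta C$ can be covered in such a hypergraph. The set $W$ lists the parts in which $B$ and $C$ agree, while $I_a$ and $J_a$ list the parts in which $A_a$ is used to cover $B$ and $C$, respectively.

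\begin{definition}[Patterns]
A \emph{pattern} consists of a set $W\subseteq[r]$ with $|W|\le b$ and two partitions $(I_a)_{a\in[t]}$ and $(J_a)_{a\in[t]}$ of $[r]\setminus W$ into possibly empty sets of size at most $b$, such that $I_a\cap J_a=\emptyset$ for all $a$. An index $a$ is \emph{mixed} if $I_a$ and $J_a$ are both nonempty.

A \emph{triad} is a triple of disjoint subsets of $[r]$, each of size at most $b$, whose sizes add up to $2k$. A pattern is \emph{tight} if $W=\emptyset$, exactly three indices are mixed, and both the corresponding sets $I_a$ and the corresponding sets $J_a$ form triads. A tight pattern is \emph{cyclic} if its mixed indices can be labelled $1,2,3$ so that $(J_1,J_2,J_3)=(I_2,I_3,I_1)$.
\end{definition}

Note that any two sets of a triad together have at least $k+1$ elements.

\begin{definition}[Spanning pairs]
A pair $(x,y)$ of nonnegative vectors in $\mathbb Q^t$ is \emph{spanning} if there are positive integers $D_1,D_2$ and subspaces $P_a\subseteq\CC^{D_1}$ and $Q_a\subseteq\CC^{D_2}$ such that
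\[
\dim P_a\le x_aD_1,\qquad \dim Q_a\le y_aD_2,\qquad \sum_{a=1}^tP_a\otimes Q_a=\CC^{D_1}\otimes\CC^{D_2}.
\]
\end{definition}

This property is symmetric in $x$ and $y$, and it is preserved when coordinates are increased. By taking direct sums, we may replace $D_1$ and $D_2$ by any of their multiples.

\begin{lemma}\label{lem:spanning}
The following statements hold.
\begin{itemize}
\item[(i)] If $(x,y)$ and $(x',y)$ are spanning, then so is $(\theta x+(1-\theta)x',y)$ for every rational $\theta\in(0,1)$.
\item[(ii)] Let $S\subseteq[t]$, and let $h$ be a positive integer. Suppose that $\sum_{a\in S}\min\{x_a,1\}\ge h$, and that any $h$ of the numbers $y_a$ with $a\in S$ have sum at least $1$. Then $(x,y)$ is spanning.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), choose witnesses with the same $D_2$, with all $y_aD_2$ integral, and with first dimensions in the ratio $\theta:(1-\theta)$. Describe $Q_a$ as the span of $y_aD_2$ vectors. Once the first family of subspaces is fixed, the spanning condition is a nonempty Zariski-open condition on these vectors. Hence one family $(Q_a)$ works for both first families $(P_a)$ and $(P'_a)$, and therefore for $(P_a\oplus P'_a)$.

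In (ii), the vector $x$ dominates a convex combination of indicator vectors of $h$-subsets of $S$. Each of these forms a spanning pair with $y$, as one sees by taking $D_1=1$. Now apply (i).
\end{proof}

The strict inequality $\kappa>k$ in the next lemma is what will provide the spare dimension.

\begin{lemma}\label{lem:numerical}
There is a rational $\kappa>k$ with the following property. Given a pattern that is not tight, put $w=|W|$, $x_a=|I_a|$ and $y_a=|J_a|$. Then $\bigl(\frac{x}{\kappa-w},\frac{y}{\kappa-w}\bigr)$ is spanning.
\end{lemma}

\begin{proof}
There are finitely many patterns, and decreasing $\kappa$ preserves the conclusion. It therefore suffices to find $\kappa$ for one pattern at a time. Put $\epsilon=1/(7m)$ and $\lambda=k+\epsilon$.

\paragraph{Case 1: $w\ge1$.}
Let $\mu=\lambda-w\le b+\epsilon$. Any $m$ coordinates of $y$ have sum at least
\[
r-w-(m-1)b=\mu+1-\epsilon\ge\mu.
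\]
Suppose that exactly $h$ coordinates of $x$ are at least $\mu$. If $h<m$, then the other coordinates have sum at least
\[
r-w-hb\ge(m-h-1)(\mu-\epsilon)+\mu+1-\epsilon\ge(m-h)\mu.
\]
Thus $\sum_a\min\{x_a/\mu,1\}\ge m$ whatever the value of $h$. By Lemma \ref{lem:spanning}(ii), we can take $\kappa=\lambda$.

\paragraph{Case 2: $w=0$ and $b=1$.}
Here $x$ and $y$ are indicator vectors of $(m+2)$-subsets of $[2m-1]$, so they have five common ones. On these five coordinates, $x/\lambda$ and $y/\lambda$ are at least $7/15$. They therefore dominate the average of the permutations of $\frac13(2,2,1,1,1)$.

Any two such permutations form a spanning pair. Indeed, the $3\times3$ board can be covered by each of the following lists of rectangles:
\begin{itemize}
\item two of size $2\times2$ and three of size $1\times1$;
\item one each of sizes $2\times2$, $2\times1$ and $1\times2$, and two of size $1\times1$;
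\item two of size $2\times1$, two of size $1\times2$ and one of size $1\times1$, arranged as a pinwheel.
\end{itemize}
Such a covering gives coordinate subspaces $P_a,Q_a\subseteq\CC^3$ as required. By Lemma \ref{lem:spanning}(i), we can again take $\kappa=\lambda$.

\paragraph{Case 3: $w=0$ and $b\ge2$.}
Both $x$ and $y$ lie in the polytope $\cP=\{u\in[0,b]^t:\sum_au_a=r\}$. A vertex of $\cP$ has $m+1$ nonzero coordinates, one of which equals $2$ while the others equal $b$.

\begin{claim}\label{cl:one-sided}
The pair $(u/k,u'/\lambda)$ is spanning for all rational $u,u'\in\cP$.
\end{claim}

By Lemma \ref{lem:spanning}(i), we may assume that $u$ and $u'$ are vertices. Their supports share three coordinates. On these, $u$ has sum at least $2b+2=2k$, and any two coordinates of $u'$ have sum at least $b+2\ge\lambda$. Lemma \ref{lem:spanning}(ii) with $h=2$ proves the claim.

\begin{claim}\label{cl:four}
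Suppose that, on some four coordinates, $u$ dominates a permutation of $(b,b,1,1)$ and $u'$ dominates a permutation of $(b,b,b,2)$. Then $(u/\lambda,u'/\lambda)$ is spanning.
\end{claim}

We ignore the other coordinates, and assume that $u=(b,b,1,1)$ and that $u'$ is a permutation of $(b,b,b,2)$. Put $z=(\frac12,\frac12,\frac13,\frac13)$. Then $u$ dominates
\[
(b-1-\epsilon)(1,1,0,0)+(2+2\epsilon)z,
\]
and the two coefficients add up to $\lambda$. Since $u'_1+u'_2\ge\lambda$, the vector $(1,1,0,0)$ forms a spanning pair with $u'/\lambda$. It remains to treat $z$.

The vector $u'/\lambda$ dominates a convex combination of permutations of $(1,1,1,0)$ and of $(1,\frac12,\frac12,\frac12)$. For $b=2$ this holds because $2/\lambda\ge5/8$. For $b\ge3$ it holds because $(b,b,b,2)$ dominates
\[
(b-2-2\epsilon)(1,1,1,0)+(3+3\epsilon)(\tfrac23,\tfrac23,\tfrac23,\tfrac12).
\]
Any three coordinates of $z$ have sum at least $1$, so $z$ forms a spanning pair with each permutation of $(1,1,1,0)$. Now let $z'$ be the permutation of $(1,\frac12,\frac12,\frac12)$ with $z'_a=1$. Write $z=z_ae_a+(1-z_a)z''$, where $e_a$ is the $a$th unit vector. The nonzero coordinates of $z''$ are, in some order, $(1,\frac23,\frac23)$ or $(\frac34,\frac34,\frac12)$. Lemma \ref{lem:spanning}(ii) shows that $(e_a,z')$ and $(z'',z')$ are spanning, using $h=1$ and $h=2$, respectively. Hence $(z,z')$ is spanning, and Claim \ref{cl:four} follows.

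\medskip
The \emph{face} of $x$ is the set of points of $\cP$ that agree with $x$ wherever $x$ equals $0$ or $b$. We next find rational points $x'$ and $y'$, in the faces of $x$ and $y$, such that $(x'/\lambda,y'/\lambda)$ is spanning. The supports of $x$ and $y$ have size at least $m+1$, and there are three possibilities.
\begin{itemize}
\item One support, say that of $x$, has size at least $m+2$. Then the face of $x$ contains a point $x'$ with $m$ coordinates equal to $b$ and two equal to $1$. Let $y'$ be a vertex of the face of $y$. The supports of $x'$ and $y'$ share at least four coordinates, so Claim \ref{cl:four} applies.
\item Both supports have size $m+1$, and they share at least four coordinates. Then Claim \ref{cl:four} applies to any vertices $x',y'$ of the two faces.
\item Both supports have size $m+1$, and their intersection $S$ has size three. Since the pattern is not tight, one of the vectors, say $x$, has a coordinate outside $S$ that lies strictly between $0$ and $b$. This forces $b\ge3$. Let $x'$ equal $2$ in that coordinate and $b$ on the rest of the support of $x$, and let $y'$ be a vertex of the face of $y$. Then $x'$ has sum $3b\ge2\lambda$ on $S$, and Lemma \ref{lem:spanning}(ii) applies with $h=2$.
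\end{itemize}

For a sufficiently small rational $\theta>0$, we can write $x=\theta x'+(1-\theta)x''$ and $y=\theta y'+(1-\theta)y''$ with $x'',y''\in\cP$. Put $\kappa=\theta\lambda+(1-\theta)k>k$. Then $x/\kappa$ is a convex combination of $x'/\lambda$ and $x''/k$, and similarly for $y/\kappa$. All four resulting pairs are spanning: one by the choice of $x'$ and $y'$, and the other three by Claim \ref{cl:one-sided}. Lemma \ref{lem:spanning}(i) completes the proof.
\end{proof}

\section{A code with one spare dimension}\label{sec:code}

A matrix $Y$ with $rs$ rows will be divided into $r$ \emph{blocks} $Y_1,\ldots,Y_r$ of $s$ rows each. For $I\subseteq[r]$, the submatrix formed by the blocks in $I$ is denoted by $Y_I$. If $\cA$ is a space of column vectors with $rs$ rows, we write $\cA(I)=\{c\in\cA:c_I=0\}$, and abbreviate $\cA(\{i\})$ to $\cA(i)$.

\subsection{The choice of the code}

\begin{lemma}\label{lem:code}
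There are a positive integer $s$ and an $rs\times D$ matrix $G$ over $\ZI$, where $D=ks+1$, with the following properties. Let $\cC\subseteq\CC^{rs}$ be the column space of $G$.
\begin{itemize}
\item[(G1)] $\rank G_I=\min\{|I|s,D\}$ for every $I\subseteq[r]$.
\item[(G2)] For every triad $(I_1,I_2,I_3)$, the row spaces of $G_{I_1},G_{I_2},G_{I_3}$ have no common nonzero vector.
\item[(G3)] Every subspace $\cA\subseteq\cC$ of dimension $\rho\le4$ satisfies $\sum_{i=1}^r\dim\cA(i)\le k\rho$.
\item[(G4)] For every pattern that is not tight, the only $X\in\CC^{D\times D}$ satisfying
\[
G_WX=0,\qquad XG_W^*=0,\qquad G_{I_a}XG_{J_a}^*=0\quad(a\in[t])
\]
is $X=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\kappa$ from Lemma \ref{lem:numerical}. Choose $s>16k+8$ so that $(\kappa-k)s$ is a positive integer and, for each pattern that is not tight, the spanning pair in that lemma has a witness with $D_1=D_2=(\kappa-w)s$. Projecting this witness onto $D-ws$ coordinates gives subspaces $P_a,Q_a\subseteq\CC^{D-ws}$ such that $\dim P_a\le|I_a|s$, $\dim Q_a\le|J_a|s$, and the products $P_a\otimes Q_a$ span.

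We show that each of the finitely many requirements holds outside the zero set of a nonzero polynomial in the real and imaginary parts of the entries of $G$. The product of these polynomials is nonzero at some integer point, which proves the lemma.

This is clear for (G1). Given (G1), property (G2) says that the linear map
\begin{equation}\label{eq:G2}
(u_1,u_2,u_3)\longmapsto(u_1G_{I_1}-u_2G_{I_2},\ u_2G_{I_2}-u_3G_{I_3})
\end{equation}
is injective. The three row spaces have dimensions less than $D$, with sum $2ks<2D$. They can therefore be chosen as coordinate subspaces with no common coordinate, so some maximal minor of \eqref{eq:G2} is a nonzero polynomial.

For (G3), fix $\rho\le4$ and integers $0\le\delta_i\le\rho$ with $\sum_i\delta_i\ge k\rho+1$. For a given $\rho$-dimensional subspace $U\subseteq\CC^D$, consider the matrices $G$ such that the kernel of $G_i|_U$ has dimension at least $\delta_i$ for every $i$. They form a variety of codimension
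\[
\sum_i\delta_i(s-\rho+\delta_i)\ge(k\rho+1)(s-4)>\rho D.
\]
The subspaces $U$ form a variety of dimension at most $\rho D$. Thus the matrices $G$ for which such a $U$ exists lie in a proper algebraic subset.

For (G4), let $G'$ be a second matrix of variables, and consider the system
\[
G_WX=0,\qquad X(G'_W)^T=0,\qquad G_{I_a}X(G'_{J_a})^T=0\quad(a\in[t]).
\]
Let both $G_W$ and $G'_W$ consist of the first $ws$ unit row vectors. In the remaining coordinates, let the rows of $G_{I_a}$ span $P_a$ and let the rows of $G'_{J_a}$ span $Q_a$. For this choice the system forces $X=0$. Hence some maximal minor $F(G,G')$ of the system is a nonzero polynomial. The substitution $(G,G')=(R+\sqrt{-1}R',R-\sqrt{-1}R')$ is an invertible linear change of variables. Therefore $F(G,\overline G)$ is a nonzero polynomial in the real and imaginary parts of $G$.
\end{proof}

We fix $s$, $D$, $G$ and $\cC$ from now on. By (G1), any $k+1$ blocks determine a codeword, whereas $k$ blocks leave one dimension free. The following lemma will be used both over $\CC$ and over a finite field.

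\begin{lemma}\label{lem:triad}
Work over a field in which (G1) and (G2) hold. Let $(I_1,I_2,I_3)$ be a triad, and put $\cC_a=\cC(I_a)$, with indices taken modulo $3$. Then the spaces $\cC_a$ meet pairwise in $\{0\}$. Moreover, the spaces
\[
\cR_a=\cC_a\cap(\cC_{a+1}+\cC_{a+2}),\qquad \cR=\bigcap_{a=1}^3(\cC_a+\cC_{a+1})
\]
satisfy $\dim\cR_a\le2$ and $\dim\cR\le4$.
\end{lemma}

\begin{proof}
The first statement holds because $|I_a\cup I_{a+1}|\ge k+1$. By (G2), we have $\cC_1+\cC_2+\cC_3=\cC$, while (G1) gives $\sum_a\dim\cC_a=3D-2ks=D+2$. The triples $(c_1,c_2,c_3)\in\cC_1\times\cC_2\times\cC_3$ with sum zero therefore form a $2$-dimensional space, and the spaces $\cR_a$ are its projections.

Finally, write $c\in\cR$ as $c_1+c_2$ with $c_a\in\cC_a$. Since $c\in\cC_2+\cC_3$, we have $c_1\in\cR_1$, and similarly $c_2\in\cR_2$. Hence $\cR\subseteq\cR_1+\cR_2$.
\end{proof}

\subsection{Rigidity and stability}

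Let $\cM=\{GXG^*:X\in\CC^{D\times D}\}$. We divide $N\in\CC^{rs\times rs}$ into $s\times s$ blocks $N_{ij}$. Given a pattern, put
\[
\Gamma=(W\times[r])\cup([r]\times W)\cup\bigcup_{a=1}^t(I_a\times J_a).
\]

\begin{lemma}\label{lem:rigid}
Consider a pattern that is not cyclic. Suppose that $N\in\cM$ satisfies $N_{ij}=0$ for all $(i,j)\in\Gamma$, and that $N+N^*$ is positive semidefinite. Then $N=0$.
\end{lemma}

\begin{proof}
If the pattern is not tight, this follows from (G4), because $G$ has rank $D$. Suppose that the pattern is tight, with mixed indices $1,2,3$, and that $N\ne0$. Let $\cA$ be the column space of $N$, and let $\rho=\dim\cA$.

We first show that $\rho\le4$. Let $f$ be a linear functional on $\cC$ that vanishes on $\cC(I_1)+\cC(I_2)$. Then $f$ is a combination of the coordinates in the blocks $I_1$, and also of those in the blocks $I_2$. Applying $f$ to the columns of $N$ therefore gives a row vector that vanishes on the blocks $J_1\cup J_2$. This vector is the conjugate transpose of a codeword, and $|J_1\cup J_2|\ge k+1$, so it is zero. Thus $\cA\subseteq\cC(I_1)+\cC(I_2)$. The same holds for the other two pairs, and Lemma \ref{lem:triad} gives $\rho\le4$.

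If $Nu=0$, then $u^*(N+N^*)u=0$. Positive semidefiniteness gives $(N+N^*)u=0$, and hence $N^*u=0$. It follows that $\cA$ is also the column space of $N^*$. We may therefore write $N=UTU^*$, where the columns of $U$ form a basis of $\cA$ and $T$ is invertible. From $U_{I_a}TU_{J_a}^*=0$ we get $\rank U_{I_a}+\rank U_{J_a}\le\rho$, that is,
\[
\dim\cA(I_a)+\dim\cA(J_a)\ge\rho\qquad(a=1,2,3).
\]
On the other hand, the three spaces $\cA(I_a)$ meet pairwise in $\{0\}$, so any two of their dimensions have sum at most $\rho$. The same is true of the spaces $\cA(J_a)$. Adding these inequalities shows that all six dimensions equal $\rho/2$.

The sets $I_1,I_2,I_3$ now contribute at least $2k\cdot\rho/2=k\rho$ to the sum in (G3). Hence $\cA(i)=\cA(I_a)$ for $i\in I_a$ and $a=1,2,3$, and $\cA(i)=\{0\}$ for every other $i$. Thus $I_1,I_2,I_3$ are exactly the classes into which the indices $i$ with $\cA(i)\ne\{0\}$ are divided by the value of $\cA(i)$. By symmetry, so are $J_1,J_2,J_3$. Since $I_a\cap J_a=\emptyset$, the pattern is cyclic, a contradiction.
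\end{proof}

We need a quantitative form of this lemma, with a constant that does not depend on the number of columns.

\begin{lemma}\label{lem:stability}
There is a constant $c_1>0$ with the following property. Consider a pattern that is not cyclic, an integer $d\ge1$, a real number $\Delta\ge0$, and matrices $Y,Z\in\CC^{rs\times d}$ such that
\begin{itemize}
\item[(i)] every column of $Y-Z$ lies in $\cC$, and $Y_W=Z_W$;
\item[(ii)] $\|YY^*-ZZ^*\|\le\Delta$;
\item[(iii)] $\|Y_iY_j^*-Y_iZ_j^*\|\le\Delta$ whenever $i\in I_a$ and $j\in J_a$ for some $a$.
\end{itemize}
Then $\|Y-Z\|^2\le c_1\Delta$.
\end{lemma}

\begin{proof}
All implicit constants in this proof depend only on $G$. Put $E=Y-Z$, $N=YE^*$ and $R=YY^*-ZZ^*$. Then
\begin{equation}\label{eq:gram}
N+N^*=EE^*+R.
\end{equation}
We have $\|N_{ij}\|\le\Delta$ for every $(i,j)\in\Gamma$. Indeed, $N_{ij}=0$ if $j\in W$, and $N_{ij}=R_{ij}$ if $i\in W$, while the other pairs are covered by (iii).

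Let $\Pi$ be the orthogonal projection onto $\cC$, and put $N'=\Pi N$. By (i), we have $N'\in\cM$ and $(1-\Pi)E=0$. Multiplying \eqref{eq:gram} on the left by $1-\Pi$ gives $N-N'=(1-\Pi)R$, so $\|N-N'\|\le\Delta$. Consequently, the blocks of $N'$ indexed by $\Gamma$ have norm at most $2\Delta$, and $N'+(N')^*$ is within distance $3\Delta$ of the positive semidefinite matrix $EE^*$.

For $T\in\cM$, let $\Phi(T)$ be the sum of $\max_{(i,j)\in\Gamma}\|T_{ij}\|$ and the distance from $T+T^*$ to the positive semidefinite cone. This function is continuous and positively homogeneous, and by Lemma \ref{lem:rigid} it vanishes only at $0$. Compactness of the unit sphere of $\cM$ gives $\|N'\|=O(\Phi(N'))=O(\Delta)$. Hence $\|N\|=O(\Delta)$, and taking traces in \eqref{eq:gram} yields $\|E\|^2=O(\Delta)$.
\end{proof}

\section{Cancellative hypergraphs}\label{sec:canc}

\subsection{The lower bound}\label{sec:lower}

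Let $p\equiv3\pmod4$ be a prime, so that $\ZI/(p)$ is a field $\mathbb F_q$ with $q=p^2$. Properties (G1) and (G2) amount to the nonvanishing of finitely many minors, so they hold over $\mathbb F_q$ once $p$ is large. We assume this, and represent $\mathbb F_q$ by the set
\[
\Sigma=\{\alpha+\beta\sqrt{-1}:\alpha,\beta\in\{0,\ldots,p-1\}\}.
\]
Let $\Omega_d$ be the set of matrices in $\Sigma^{rs\times d}$ whose columns, reduced modulo $p$, lie in $G\mathbb F_q^D$. Thus $|\Omega_d|=q^{Dd}$. We first colour these matrices according to their carries, keeping matrices of the same colour far apart.

\begin{lemma}\label{lem:colour}
There is a constant $c_2$, independent of $p$ and $d$, such that $\Omega_d$ has a colouring $\psi_d$ with at most $c_2^d$ colours and the following property. If $Y\ne Z$ have the same colour, then every column of $Y-Z$ lies in $\cC$, and $\|Y-Z\|^2>d$.
\end{lemma}

\begin{proof}
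Choose a matrix $H$ over $\ZI$ whose kernel is $\cC$. For $Y\in\Omega_d$, the entries of $HY/p$ are Gaussian integers, and they are bounded in terms of $H$ alone. So $HY$ takes at most $c^d$ values, for a constant $c$ that depends only on $H$. If $HY=HZ$, then the columns of $Y-Z$ lie in $\cC$.

The number of matrices $E\in\ZI^{rs\times d}$ with $\|E\|^2\le d$ is at most
\[
2^d\Bigl(\sum_{z\in\mathbb Z}2^{-z^2}\Bigr)^{2rsd}\le(2\cdot9^{rs})^d.
\]
A greedy colouring with this many colours therefore separates all pairs at squared distance at most $d$. Let $\psi_d(Y)$ consist of this colour together with $HY$.
\end{proof}

We now fix $p$ so large that, in addition, $q\ge(2c_2)^6$. Let $M$ be the expectation of $yy^*$ for a uniformly random $y\in\Omega_1$, and put $\gamma=1/(2c_1)$. We call $Y\in\Omega_d$ \emph{regular} if
\[
\|YY^*-dM\|\le\gamma d.
\]
The columns of a uniformly random $Y\in\Omega_d$ are independent and have squared norm at most $2rsp^2$. By Chebyshev's inequality, $Y$ fails to be regular with probability at most $4r^2s^2p^4/(\gamma^2d)$. Fix an integer $d_0\ge8r^2s^2p^4/\gamma^2$.

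For large $n$, let $\Lambda$ be the largest integer with $rq^{s\Lambda}\le n$, and put $v=q^{s\Lambda}=\Theta(n)$. Write $\Lambda=d_1+\cdots+d_L$, where
\[
d_\ell=2^\ell d_0\quad(\ell<L),\qquad 2^Ld_0\le d_L<3\cdot2^Ld_0.
\]
In particular, $d_{\ell-1}\le d_\ell\le6d_{\ell-1}$ for $1\le\ell\le L$.

A \emph{tower} is a sequence $Y=(Y^1,\ldots,Y^L)$ with $Y^\ell\in\Omega_{d_\ell}$, and $Y^\ell$ is its $\ell$th \emph{level}. We regard a tower as an edge of an $r$-partite $r$-graph, whose vertex in the $i$th part is $(Y^1_i,\ldots,Y^L_i)$. Each part has $v$ vertices, and there are $q^{D\Lambda}=q^\Lambda v^k$ towers. A tower is \emph{regular} if all its levels are regular. Since $\sum_{\ell\ge1}1/d_\ell\le1/d_0$, at least half of the towers are regular.

\begin{construction}\label{con}
Let $0<\eta<1$. All random choices below are independent, and all random functions are uniform.

For $1\le\ell\le L$, choose a random function $\omega_\ell:\Omega_{d_\ell}\to\{0,1\}^{d_\ell}$, and put $\chi_\ell=(\psi_{d_\ell},\omega_\ell)$. There are at most $(2c_2)^{d_\ell}\le q^{d_{\ell-1}}$ possible values of $\chi_\ell$, and we identify them with distinct elements of $[q^{d_{\ell-1}}]$ in a fixed way. Choose a random element $h_0\in[q^{d_0}]$ and, for $1\le\ell<L$, a random function $h_\ell:\Omega_{d_\ell}\to[q^{d_\ell}]$. Finally, \emph{mark} each tower with probability $\eta q^{-d_L}$.

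Let $\cH_0$ consist of the marked regular towers $Y$ that satisfy
\begin{equation}\label{eq:link}
\chi_1(Y^1)=h_0,\qquad \chi_{\ell+1}(Y^{\ell+1})=h_\ell(Y^\ell)\quad(1\le\ell<L).
\end{equation}
\end{construction}

Each regular tower belongs to $\cH_0$ with probability $\eta q^{-d_0-\Lambda}$, so
\begin{equation}\label{eq:size}
\mathbb E|\cH_0|\ge\tfrac12\eta q^{-d_0}v^k.
\end{equation}
Two kinds of configurations must still be removed. A \emph{bad pair} is a pair of distinct towers that agree in $k$ parts. A \emph{bad quintuple} consists of distinct towers $B,C,A_1,A_2,A_3$ such that, for some triad $(I_1,I_2,I_3)$, each $A_a$ agrees with $B$ in the parts $I_a$ and with $C$ in the parts $I_{a+1}$. The next lemma shows that nothing else can go wrong.

\begin{lemma}\label{lem:canc}
If $\cH\subseteq\cH_0$ contains no bad pair and no bad quintuple, then $\cH$ is $t$-cancellative.
\end{lemma}

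\begin{proof}
Suppose that $A_1,\ldots,A_t,B,C\in\cH$ are distinct and that $B\Delta C\subseteq\bigcup_aA_a$. Let $W$ be the set of parts in which $B$ and $C$ agree. For each $i\notin W$, put $i$ into $I_a$ for the least $a$ such that $A_a$ contains the $i$th vertex of $B$. Define the sets $J_a$ in the same way from $C$. Since there is no bad pair, all these sets have size at most $b$. Moreover, $I_a\cap J_a=\emptyset$, because $A_a$ has only one vertex in each part. We have therefore defined a pattern. It is not cyclic, as there is no bad quintuple.

We prove by induction on $\ell$ that $B^\ell=C^\ell$. By \eqref{eq:link}, together with the induction hypothesis when $\ell>1$, we have $\chi_\ell(B^\ell)=\chi_\ell(C^\ell)$. Write $Y=B^\ell$, $Z=C^\ell$ and $d=d_\ell$, and suppose that $Y\ne Z$. Lemma \ref{lem:colour} shows that the columns of $Y-Z$ lie in $\cC$ and that $\|Y-Z\|^2>d$.

Since $Y$ and $Z$ are regular, $\|YY^*-ZZ^*\|\le2\gamma d$. If $i\in I_a$ and $j\in J_a$, then $Y_iZ_j^*$ is the $(i,j)$ block of $A_a^\ell(A_a^\ell)^*$. As $A_a^\ell$ is also regular, both $Y_iZ_j^*$ and $Y_iY_j^*$ are within $\gamma d$ of $dM_{ij}$. Lemma \ref{lem:stability} now applies with $\Delta=2\gamma d$ and gives $\|Y-Z\|^2\le2c_1\gamma d=d$, a contradiction.

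Thus $B$ and $C$ agree on every level, which contradicts $B\ne C$.
\end{proof}

\begin{lemma}\label{lem:count}
The expected number of bad pairs and bad quintuples in $\cH_0$ is at most $c_3\eta^2v^k$, where $c_3$ is independent of $n$ and $\eta$.
\end{lemma}

\begin{proof}
Fix the $k$ parts or the triad involved, and let $e=2$ or $e=5$ be the number of towers. On each level, the $e$ matrices satisfy the corresponding block equalities, although they need not be distinct.

\begin{claim}\label{cl:level}
The number of $e$-tuples in $\Omega_d$ that satisfy these equalities and have exactly $e'$ distinct entries is at most $3q^{(D+e'-1)d}$. When $e'=e$, the factor $3$ can be omitted.
\end{claim}

We work over $\mathbb F_q$. For pairs, the claim follows from (G1), since $k$ blocks of a codeword leave one dimension free.

For a quintuple $(B,C,A_1,A_2,A_3)$ of matrices, we use the notation of Lemma \ref{lem:triad}. The columns of $B-A_a$ lie in $\cC_a$, and those of $A_a-C$ lie in $\cC_{a+1}$. So the columns of $E=B-C$ lie in $\cR$, and the matrices $A_a$ are determined by $B$ and $E$. This gives at most $q^{(D+4)d}$ quintuples in all, which settles $e'=5$. If $E=0$, then all five matrices are equal, and there are $q^{Dd}$ such quintuples.

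Now suppose that $E\ne0$ and $e'<5$. An equality $A_a=A_{a+1}$ would put the columns of $B-A_a$ in $\cC_a\cap\cC_{a+1}=\{0\}$. Hence in every case some $A_a$ equals $B$ or $C$. It follows that, for some $j\in\{1,2,3\}$, all columns of $E$ lie in $\cC_j\cap\cR\subseteq\cR_j$. This leaves at most $3q^{(D+2)d}$ quintuples. Moreover, $A_{j+1}$ equals neither $B$ nor $C$, since otherwise the columns of $E$ would also lie in $\cC_{j+2}$ or in $\cC_{j+1}$, forcing $E=0$. Thus $e'\ge3$, and the claim is proved.

\medskip
Consider the bad $e$-tuples of towers that have exactly $e_\ell$ distinct entries on level $\ell$, for $1\le\ell\le L$. Let $g$ be the largest index with $e_g<e$, and let $g=0$ if there is none. By Claim \ref{cl:level}, the number of these tuples is at most
\begin{equation}\label{eq:tuples}
3^g\prod_{\ell=1}^Lq^{(D+e_\ell-1)d_\ell}=3^gv^k\prod_{\ell=1}^Lq^{e_\ell d_\ell}.
\end{equation}

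Fix one such tuple, and condition on the functions $\omega_\ell$. For each $1\le\ell<L$, the equations \eqref{eq:link} prescribe $e_\ell$ values of $h_\ell$. In addition, all $e$ towers must be marked. The tuple therefore lies in $\cH_0$ with probability at most
\begin{equation}\label{eq:prob}
\eta^eq^{-(e-e_L)d_L}\prod_{\ell=1}^Lq^{-e_\ell d_\ell}.
\end{equation}
If $g=L$, then $q^{-(e-e_L)d_L}\le2^{-d_g}$. If $1\le g<L$, then two of the towers agree on level $g$ and differ on level $g+1$. By \eqref{eq:link}, their two matrices on level $g+1$ must have the same value of $\omega_{g+1}$. This happens with probability $2^{-d_{g+1}}\le2^{-d_g}$.

There are at most $5^g$ sequences $(e_\ell)$ with a given value of $g$, and $d_g\ge2^g$. Combining \eqref{eq:tuples} and \eqref{eq:prob}, we see that the expected number of bad tuples is at most
\[
\eta^ev^k\Bigl(1+\sum_{g\ge1}15^g2^{-2^g}\Bigr)=O(\eta^2v^k).
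\]
Summing over the choices of the $k$ parts and of the triad completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is the one in \eqref{eq:ST}. For the lower bound, suppose first that the parameters are as in \eqref{eq:parameters}. Choose a constant $\eta\in(0,1)$ with $c_3\eta\le q^{-d_0}/4$, and delete one edge from every bad pair and every bad quintuple in $\cH_0$. By \eqref{eq:size} and Lemma \ref{lem:count}, for some outcome at least $\frac14\eta q^{-d_0}v^k=\Omega(n^k)$ edges remain. They form a cancellative hypergraph by Lemma \ref{lem:canc}. Hence
\begin{equation}\label{eq:base}
C_{2m-1}\bigl(n,m(k-1)+2\bigr)=\Omega(n^k)\qquad\text{for all }m,k\ge2.
\end{equation}

Now let $t$ and $r$ be as in the theorem, and put $k=\lceil r/m\rceil$. If $k=1$, take $\lfloor n/r\rfloor$ disjoint edges. Otherwise $r\ge m(k-1)+2$, because $r\not\equiv1\pmod m$. Adding the same new vertices to every edge preserves cancellativity, so \eqref{eq:base} gives $C_{2m-1}(n,r)=\Omega(n^k)$. Finally, $t\le2m-1$, and a $(2m-1)$-cancellative hypergraph with at least $2m+1$ edges is also $t$-cancellative.
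\end{proof}

\subsection{The upper bound in the remaining class}

A hypergraph is \emph{linear} if any two edges share at most one vertex. A \emph{triangle} in a linear hypergraph is a set of three edges that meet pairwise in three distinct vertices. We use the following form of the $(6,3)$-theorem.

\begin{lemma}[\cite{RS,EFR}]\label{lem:63}
For fixed $u\ge3$, a linear $u$-graph on $n$ vertices with no triangle has $o(n^2)$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:little-o}]
Write $t=2m-1$ and $r=m(k-1)+1$, where $m,k\ge2$. Suppose that, for some fixed $\delta>0$ and arbitrarily large $n$, there is a $t$-cancellative $r$-graph on $n$ vertices with at least $2\delta n^k$ edges. As long as some $(k-1)$-set lies in exactly one or two edges, delete those edges. At most $2\binom n{k-1}$ edges are lost, so the resulting $r$-graph $\cH$ has at least $\delta n^k$ edges.

Let $B,C\in\cH$ be distinct. Every $(k-1)$-subset of $B$ lies in an edge other than $B$ and $C$. Hence any $(m-1)(k-1)=r-k$ vertices of $B$ can be covered by at most $m-1$ such edges, and the same holds for $C$. Since $|\cH|\ge t+2$, covering $B\Delta C$ by at most $t$ edges other than $B$ and $C$ contradicts cancellativity. In particular, $|B\cap C|\le k-1$, for otherwise $2m-2$ edges would suffice.

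By averaging, some $(k-2)$-set $T$ lies in $\Omega(n^2)$ edges. Removing $T$ from these edges gives a linear $(r-k+2)$-graph, and $r-k+2\ge3$. By Lemma \ref{lem:63}, it contains a triangle. Let $A,B,C$ be the corresponding edges of $\cH$. Each of $B\setminus(A\cup C)$ and $C\setminus(A\cup B)$ has exactly $r-k$ vertices. Thus $B\Delta C$ is covered by $A$ and at most $2m-2$ further edges, none of which is $B$ or $C$. This is a contradiction.
\end{proof}

\end{document}
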